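\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{age}(1)}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dz}{\dot{z}}
\newcommand{\hh}{\dot{h}}

\title[Weight modules over the ageing algebra: a short proof]
{\bf A short proof of the classification of simple weight modules
over the $1$-spatial ageing algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"u, Mazorchuk and Zhao which
classifies simple weight modules, with arbitrary multiplicities, over the
ageing algebra $\fa$. This algebra has only one negative root vector, and
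that vector acts bijectively on each simple weight module having neither a
highest nor a lowest weight. The rest of the action is then found by solving
two first order recurrences. The proof uses only linear algebra and the
spanning part of the PBW Theorem.
\end{abstract}

\maketitle

\begin{center}
\parbox{101mm}{{\bf Keywords:} ageing algebra, simple module, weight module,
Weyl algebra}
\vspace{2mm}

\parbox{101mm}{{\bf Mathematics Subject Classification} 2020: 17B10, 17B30}
\end{center}

\section{Introduction and description of the results}\label{s1}

The ageing algebra $\fa$ is a five-dimensional solvable subalgebra of the
Schr\"odinger algebra. In physics it describes dynamical symmetries of
systems which relax slowly towards equilibrium, see e.g. \cite{HS}. In
representation theory it is one of the few Lie algebras whose simple weight
modules are known even though their weight spaces can be infinite
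dimensional. The classification is due to L\"u, Mazorchuk and Zhao, see
\cite[Theorem~11]{LMZ}.

The proof in \cite{LMZ} goes through the centralizer $U_0$ of the Cartan
subalgebra in $U(\fa)$. It finds generators and a basis of $U_0$, identifies
quotients of $U_0$ with certain subalgebras $R_{\dz}$ of the Weyl algebra,
compares different weight spaces by means of automorphisms, and recovers a
simple module from one weight space by induction from $U_0$. Modules with
one-dimensional weight spaces get a separate argument, which for nonzero
central charge relies on results about tensor products from \cite{LZ}.
Centralizers also underlie the later classifications by Bavula and Lu for a
quantum analogue of the ageing algebra, for $\mathfrak{sl}_2\ltimes\C^2$ and
for the Schr\"odinger algebra, see \cite{BL1,BL2,BL3}, and the recent one by
Grantcharov, Hartwig and Nguyen for $\mathfrak{sl}_3$, see \cite{GHN}.

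Here we prove the full theorem of \cite{LMZ} without computing $U_0$ and
without automorphisms, induced modules or tensor product theorems. The
starting point is that the negative root vector $q$ acts \emph{surjectively}
on every simple weight module which is not a highest weight module, whatever
the dimensions of its weight spaces. If the module is not a lowest weight
module either, then $q$ identifies all weight spaces with each other. Two of
the commutation relations of $\fa$ now become recurrences which determine
the action, and the only remaining one becomes the defining relation of
$R_{\dz}$. One short computation thus constructs the modules and shows that
there are no others, for finite and infinite multiplicities alike.

The statement of the theorem, the algebras $R_{\dz}$ and the formulae for
the action are taken from \cite{LMZ}, and our Lemma~\ref{lem4} is a version
of \cite[Lemma~9(b)]{LMZ} without its four cases. Inverting a root vector is
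a familiar device, see Mathieu \cite{M}. It was applied to $q$ by Dubsky
\cite{D}, who obtained bijectivity for modules over the Schr\"odinger algebra
by comparing finite dimensions of weight spaces, and to the quantum analogue
of $q$ in \cite{BL1}. Our contribution is to establish bijectivity first, by
a standard kind of PBW argument, and to derive the whole classification from
it. No result of the papers just mentioned is used in the proofs.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains four lemmas
and the classification, Theorem~\ref{thmmain}. We end with two supplements,
on weight multiplicities and on isomorphisms.

\section{Preliminaries}\label{s2}

We work over $\C$, and associative algebras and their modules are unital.
The symbols $\N$ and $\Z_+$ stand for the positive and the nonnegative
integers, and $\C^*=\C\setminus\{0\}$.

The Lie algebra $\fa$ has a basis $\{e,h,p,q,z\}$ in which $z$ is central and
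\begin{equation}\label{rel}
\begin{array}{lll}
[h,e]=2e,\quad & [h,p]=p,\quad & [h,q]=-q,\\
{[p,q]}=z, & [e,q]=p, & [e,p]=0.
\end{array}
\end{equation}
Let $U$ be its universal enveloping algebra and let $\mathfrak{n}$ be the Lie
subalgebra with basis $\{h,z,e,p\}$.

The central element $z$ acts on a simple module as a scalar (Schur's lemma).
Accordingly, by a \emph{weight module} we mean a module $V$ on which $z$ acts
as a scalar $\dz$ and $h$ is diagonalizable. We write $V_\mu$ for the
$\mu$-eigenspace of $h$ and $\wt(V)$ for the set of all $\mu$ with
$V_\mu\neq0$. Nonzero elements of the spaces $V_\mu$ are \emph{weight
vectors}. Every $h$-stable subspace of $V$ is the direct sum of its
intersections with the $V_\mu$. The elements $e$, $p$ and $q$ shift weights
by $2$, $1$ and $-1$, so for simple $V$ the set $\wt(V)$ lies in one coset of
$\Z$. We call $V$ a \emph{highest weight module} if it is generated by a
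weight vector killed by $e$ and $p$, and a \emph{lowest weight module} if it
is generated by a weight vector killed by $q$.

\section{Simple weight modules over $\fa$}\label{s3}

We begin with the observation on which the proof rests.

\begin{lem}\label{lem1}
Let $V$ be a simple weight $\fa$-module which is neither a highest nor a
lowest weight module. Then $q$ acts bijectively on $V$.
\end{lem}

\begin{proof}
The kernel of $q$ is $h$-stable. It contains no weight vector, since $V$ is
simple and not a lowest weight module. Hence it is zero.

Let $0\ne w\in V_\mu$. As $V$ is not a highest weight module, one of $pw$ and
$ew$ is nonzero; call it $v$. Ordering PBW monomials with $q$ on the left
gives $U=qU+U(\mathfrak{n})$, and therefore
\[
V=Uv=qV+U(\mathfrak{n})v.
\]
Both summands are $h$-stable, and all weights of the second lie in $\mu+\N$.
Thus $V_\mu\subset qV$ for every $\mu\in\wt(V)$.
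\end{proof}

Next we introduce the algebras which appear in the classification. Fix
$\dz,\hh\in\C$. Put $m=2$ if $\dz=0$ and $m=1$ if $\dz\neq0$. Let $R_{\dz}$
be the algebra of operators on $\C[t]$ generated by $t$ and
$y=t^m\frac{d}{dt}$.

\begin{lem}\label{lem2}
{\hspace{2mm}}

\begin{enumerate}[$($a$)$]
\item\label{lem2.1}
The algebra $R_{\dz}$ is presented by the generators $t$, $y$ and the
relation $[y,t]=t^m$.
\item\label{lem2.2}
If $N$ is a finite dimensional simple $R_{\dz}$-module, then $tN=0$ and
$\dim N=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation holds in $R_{\dz}$. It implies $yf(t)=f(t)y+t^mf'(t)$ for all
polynomials $f$, so the monomials $t^iy^j$, where $i,j\in\Z_+$, span the
algebra which it defines. They are linearly independent in $R_{\dz}$, because
$t^iy^j$ is a differential operator of order $j$ with leading coefficient
$t^{i+mj}$. This gives claim~\eqref{lem2.1}.

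For claim~\eqref{lem2.2}, the identity $ty=(y-t^{m-1})t$ shows that the kernel
of $t$ on $N$ is a submodule. If it were zero, then $t$ would be invertible
and $[yt^{-m},t]=1$ on $N$, which is impossible as commutators have trace
zero. So $tN=0$, and then any eigenvector of $y$ spans $N$.
\end{proof}

For $i\in\Z$ set
\begin{equation}\label{PE}
\begin{array}{lll}
P_i=t, & E_i=y+(i-2)t & \text{if }\dz=0,\\[1mm]
P_i=\dz(2y+i-1),\ & E_i=t+\frac{\dz}{2}(2y+i-1)(2y+i-2)\ & \text{if }\dz\neq0.
\end{array}
\end{equation}
For each fixed $i$ this substitution is invertible, even if no relation
between $t$ and $y$ is assumed:
\begin{equation}\label{ty}
\begin{array}{lll}
t=P_i, & y=E_i-(i-2)P_i & \text{if }\dz=0,\\[1mm]
y=\frac{1}{2\dz}P_i-\frac{i-1}{2},\quad & t=E_i-\frac{1}{2\dz}P_i(P_i-\dz)\quad
& \text{if }\dz\neq0.
\end{array}
\end{equation}
In particular, each pair $P_i$, $E_i$ generates $R_{\dz}$.

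Given an $R_{\dz}$-module $N$, let $N_{\dz,\hh}$ be the space
$N\otimes\C[x,x^{-1}]$ with the operators
\begin{equation}\label{act}
\begin{aligned}
z(v\otimes x^i)&=\dz v\otimes x^i, &
h(v\otimes x^i)&=(\hh-i)v\otimes x^i,\\
q(v\otimes x^i)&=v\otimes x^{i+1}, &
p(v\otimes x^i)&=P_iv\otimes x^{i-1},\\
e(v\otimes x^i)&=E_iv\otimes x^{i-2}.
\end{aligned}
\end{equation}
After expanding the product in \eqref{PE}, these are exactly the formulae of
\cite[Lemma~7]{LMZ}. The next lemma shows that they are forced once $q$ is
bijective.

\begin{lem}\label{lem3}
{\hspace{2mm}}

\begin{enumerate}[$($a$)$]
\item\label{lem3.1}
For every $R_{\dz}$-module $N$, the space $N_{\dz,\hh}$ is a weight
$\fa$-module.
\item\label{lem3.2}
Let $V$ be a weight $\fa$-module with $\wt(V)\subset\hh+\Z$ on which $z$ acts
as $\dz$ and $q$ acts bijectively. Then $V\cong N_{\dz,\hh}$ for some
$R_{\dz}$-module $N$.
\end{enumerate}
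\end{lem}

\begin{proof}
Let $N$ be a vector space and, for the moment, let $P_i$ and $E_i$, where
$i\in\Z$, be arbitrary linear operators on $N$. We determine when
\eqref{act} defines an $\fa$-module. The operator $z$ is central and the
first row of \eqref{rel} holds automatically. The relations $[p,q]=z$ and
$[e,q]=p$ say that
\begin{equation}\label{rec}
P_{i+1}=P_i+\dz,\qquad E_{i+1}=E_i+P_i\qquad\text{for all }i\in\Z.
\end{equation}
For any two operators $t$ and $y$ on $N$, the sequences \eqref{PE} satisfy
\eqref{rec}. All solutions are of this form, since a solution is determined
by $P_0$ and $E_0$, and by \eqref{ty} these can be prescribed at will.

The last relation, $[e,p]=0$, says that $E_{i-1}P_i-P_{i-2}E_i=0$ for all
$i$. For $\dz=0$ the left hand side is
\[
\big(y+(i-3)t\big)t-t\big(y+(i-2)t\big)=[y,t]-t^2.
\]
For $\dz\neq0$ write $w=2y+i$. The term $\frac{\dz^2}{2}(w-1)(w-2)(w-3)$
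occurs in both products and cancels, which leaves
\[
\dz\big(t(w-1)-(w-3)t\big)=-2\dz\big([y,t]-t\big).
\]
So \eqref{act} defines an $\fa$-module if and only if the $P_i$ and $E_i$ are
given by \eqref{PE} for operators $t$, $y$ with $[y,t]=t^m$. By
Lemma~\ref{lem2}\eqref{lem2.1}, such a pair of operators is the same as an
$R_{\dz}$-module structure on $N$. In particular, claim~\eqref{lem3.1} holds.

For claim~\eqref{lem3.2}, put $N=V_{\hh}$. As $q^i$ maps $N$ bijectively onto
$V_{\hh-i}$ for each $i\in\Z$, we may identify $N\otimes\C[x,x^{-1}]$ with $V$
via $v\otimes x^i\mapsto q^iv$. Since $p$ and $e$ raise weights by $1$ and
$2$, the action then has the form \eqref{act} for some operators $P_i$ and
$E_i$ on $N$, and the criterion just proved applies.
\end{proof}

It remains to decide which of these modules are simple.

\begin{lem}\label{lem4}
The module $N_{\dz,\hh}$ is simple if and only if the $R_{\dz}$-module $N$ is
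simple and there is no $k\in\Z$ with $P_kN=E_kN=0$.
\end{lem}

\begin{proof}
Each submodule $N'$ of $N$ gives the submodule $N'\otimes\C[x,x^{-1}]$, so we
may assume that $N$ is simple. Let $W=\bigoplus_i W_i\otimes x^i$ be a
nonzero proper submodule of $N_{\dz,\hh}$. The elements $qp$ and $q^2e$ act
on $N\otimes x^i$ as $P_i$ and $E_i$, which generate $R_{\dz}$. Hence each
$W_i$ is $0$ or $N$. Applying $q$ gives $W_i\subset W_{i+1}$, and so
$W=N\otimes x^k\C[x]$ for some $k\in\Z$.

By \eqref{act}, the space $N\otimes x^k\C[x]$ is a submodule precisely when
$P_k$, $E_k$ and $E_{k+1}$ annihilate $N$. Since $E_{k+1}=E_k+P_k$, the lemma
follows.
\end{proof}

We can now prove the classification, which is \cite[Theorem~11]{LMZ}.

\begin{thm}\label{thmmain}
The following $\fa$-modules are simple, and up to isomorphism they exhaust
the simple weight $\fa$-modules.
\begin{enumerate}[$($i$)$]
\item\label{main.1}
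Simple highest weight modules and simple lowest weight modules.
\item\label{main.2}
For $\hh\in\C$ and $\lambda\in\C^*$, the space $Q(\lambda,\hh)=\C[x,x^{-1}]$
with
\[
zx^i=px^i=0,\quad qx^i=x^{i+1},\quad ex^i=\lambda x^{i-2},\quad
hx^i=(\hh-i)x^i.
\]
\item\label{main.3}
For $\dz\in\C^*$, $\hh\in\C$ and $\lambda\in\C\setminus\Z$, the space
$Q'(\dz,\hh,\lambda)=\C[x,x^{-1}]$ with
\begin{gather*}
zx^i=\dz x^i,\quad qx^i=x^{i+1},\quad hx^i=(\hh-i)x^i,\\
px^i=\dz(\lambda+i)x^{i-1},\quad
ex^i=\tfrac{\dz}{2}(\lambda+i)(\lambda+i-1)x^{i-2}.
\end{gather*}
\item\label{main.4}
For $\dz,\hh\in\C$ and a simple $R_{\dz}$-module $N$ of infinite dimension,
the module $N_{\dz,\hh}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem1}, \ref{lem3} and \ref{lem4}, a simple weight module
outside \eqref{main.1} is isomorphic to some $N_{\dz,\hh}$ with $N$ simple.
So we go through the simple $R_{\dz}$-modules $N$ and apply the criterion of
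Lemma~\ref{lem4}.

Suppose that $N$ is infinite dimensional. If the generators $P_k$ and $E_k$
of $R_{\dz}$ annihilated $N$, then every subspace of $N$ would be a submodule,
which is absurd. Hence $N_{\dz,\hh}$ is simple. This is \eqref{main.4}.

By Lemma~\ref{lem2}, the finite dimensional simple modules are $N=\C$ with
$t$ acting as zero and $y$ as an arbitrary scalar. If $\dz=0$, call this
scalar $\lambda$. Then $P_i=0$ and $E_i=\lambda$ on $N$, so $N_{0,\hh}$ is
given by the formulae in \eqref{main.2} and is simple exactly when
$\lambda\neq0$. If $\dz\neq0$, write the scalar as $\frac{\lambda+1}{2}$. Then
\[
P_i=\dz(\lambda+i),\qquad E_i=\tfrac{\dz}{2}(\lambda+i)(\lambda+i-1)
\]
on $N$, so $N_{\dz,\hh}$ is given by the formulae in \eqref{main.3} and is
simple exactly when $\lambda\notin\Z$.
\end{proof}

As in \cite{LMZ}, the family \eqref{main.4} is parametrized by simple
$R_{\dz}$-modules. Their further description by Block's theory \cite{B},
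recalled in \cite[Lemma~1]{LMZ}, is not part of the theorem and was not used
above. We conclude by recovering \cite[Corollary~12]{LMZ} and
\cite[Lemma~9(c)]{LMZ}.

\begin{cor}\label{cor6}
For a simple weight $\fa$-module $V$ and $\hh\in\wt(V)$, the spaces
$V_{\hh+i}$, where $i\in\Z$, are either all of dimension at most one or all
infinite dimensional.
\end{cor}

\begin{proof}
Only the modules in Theorem~\ref{thmmain}\eqref{main.1} need an argument. A
highest weight module has the form $\C[q]v$ for a weight vector $v$, so its
multiplicities are at most one. If $V$ is simple and $qv=0$ for some
$0\neq v\in V_\mu$, then $V=\C[e,p]v$. Thus $\mu$ is the lowest weight of $V$
and $V_\mu=\C v$. As the lowest weight is unique, $q$ is injective on all
other weight spaces, so $q^i$ embeds $V_{\mu+i}$ into $\C v$ for all $i\in\N$.
\end{proof}

\begin{rem}\label{rem7}
{\rm
A linear map $N_{\dz,\hh}\to N'_{\dz,\hh}$ which commutes with $h$ and $q$ has
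the form $\psi\otimes1$. By \eqref{PE} and \eqref{ty}, it commutes with $p$
and $e$ if and only if $\psi$ is $R_{\dz}$-linear. Hence
$N\mapsto N_{\dz,\hh}$ is an equivalence from the category of all
$R_{\dz}$-modules to the category of modules described in
Lemma~\ref{lem3}\eqref{lem3.2}.

For $k\in\Z$, let $N^{(k)}$ be $N$ with the same action of $t$ and with $y$
replaced by $y+kt$ if $\dz=0$, and by $y+\frac{k}{2}$ if $\dz\neq0$. This
replaces $P_i$, $E_i$ by $P_{i+k}$, $E_{i+k}$, so
$v\otimes x^i\mapsto v\otimes x^{i+k}$ is an isomorphism
$(N^{(k)})_{\dz,\hh-k}\to N_{\dz,\hh}$. Consequently, for $N\neq0$ we have
$N_{\dz,\hh}\cong N'_{\dz',\hh'}$ exactly when $\dz=\dz'$, the number
$k=\hh-\hh'$ is an integer and $N'\cong N^{(k)}$.
}
\end{rem}

\begin{thebibliography}{99999}

\bibitem[BL1]{BL1} V.~V.~Bavula, T.~Lu. The prime spectrum and simple modules
over the quantum spatial ageing algebra. arXiv:1509.04736.

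\bibitem[BL2]{BL2} V.~V.~Bavula, T.~Lu. The universal enveloping algebra
$U(\mathfrak{sl}_2\ltimes V_2)$, its prime spectrum and a classification of
its simple weight modules. J. Lie Theory {\bf 28} (2018), no.~2, 525--560.

\bibitem[BL3]{BL3} V.~V.~Bavula, T.~Lu. Classification of simple weight
modules over the Schr\"odinger algebra. Canad. Math. Bull. {\bf 61} (2018),
no.~1, 16--39.

\bibitem[B]{B} R.~Block. The irreducible representations of the Lie algebra
$\mathfrak{sl}(2)$ and of the Weyl algebra. Adv. in Math. {\bf 39} (1981),
no.~1, 69--110.

\bibitem[D]{D} B.~Dubsky. Classification of simple weight modules with
finite-dimensional weight spaces over the Schr\"odinger algebra. Linear
Algebra Appl. {\bf 443} (2014), 204--214.

\bibitem[GHN]{GHN} D.~Grantcharov, J.~T.~Hartwig, K.~Nguyen. Simple weight
modules of $\mathfrak{sl}_3$. Preprint arXiv:2612.00426.

\bibitem[HS]{HS} M.~Henkel, S.~Stoimenov. On non-local representations of the
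ageing algebra. Nuclear Phys. B {\bf 847} (2011), 612--627.

\bibitem[LMZ]{LMZ} R.~L\"u, V.~Mazorchuk, K.~Zhao. Classification of simple
weight modules over the $1$-spatial ageing algebra. arXiv:1403.5691.

\bibitem[LZ]{LZ} R.~L\"u, K.~Zhao. Generalized oscillator representations of
the twisted Heisenberg-Virasoro algebra. arXiv:1308.6023.

\bibitem[M]{M} O.~Mathieu. Classification of irreducible weight modules.
Ann. Inst. Fourier {\bf 50} (2000), 537--592.

\end{thebibliography}
\end{document}
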